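\documentclass[12pt,leqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\def\E{\mathcal{E}}
\def\HC{\mathcal{HC}}
\def\Ef{\mathcal{E}_{f}}
\def\HCf{\mathcal{HC}_{f}}
\def\HCfl{\mathcal{HC}_{f}^{\lambda}}
\def\RR{\mathbb{R}}
\newcommand{\ricc}{\operatorname{Ric}}
\newcommand{\riem}{\operatorname{Riem}}
\newcommand{\diver}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Rigidity of $f$-harmonic curvature metrics]{Short proofs of two rigidity theorems\\ for $f$-harmonic curvature metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two theorems of Catino and Mastrolia on metrics satisfying $\diver(e^{-f}\riem)=0$: the local warped product structure in the locally conformally flat case, and the characterization of gradient Ricci solitons on compact four-manifolds with nonzero signature. The first is reduced to a linear ordinary differential system for two eigenvalues. The second is reduced to a reflection symmetry of the Weyl tensor and to the fact, proved here, that these metrics are real analytic when $R+\Delta f$ is constant.
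\end{abstract}

\maketitle

\section{Introduction}

Consider a connected smooth Riemannian manifold $(M,g)$, without boundary and of dimension $n\geq3$. Two classical families of canonical metrics are the class $\E$ of Einstein metrics and the larger class $\HC$ of metrics with harmonic curvature, defined by $\diver(\riem)=0$. When $M$ also carries a potential $f\in C^\infty(M)$, the role of the Ricci tensor is taken by the Bakry--Emery tensor
$$
\ricc_f:=\ricc+\nabla^2f\,,
$$
and that of Einstein metrics by gradient Ricci solitons. In \cite{CM}, Catino and Mastrolia introduced the corresponding version of harmonic curvature. We keep their notation.

\begin{defi}
The triple $(M,g,f)$ is said to lie in
\begin{itemize}
\item $\Ef$ (\emph{gradient Ricci solitons}) if $\ricc_f=\lambda g$ for some $\lambda\in\RR$;
\item $\HCf$ (\emph{$f$-harmonic curvature metrics}) if $\diver(e^{-f}\riem)=0$;
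\item $\HCfl$ if it lies in $\HCf$ and $R+\Delta f=n\lambda$ for some $\lambda\in\RR$.
\end{itemize}
\end{defi}

These classes fit into the following diagram, where the vertical inclusions are obtained by taking $f$ constant:
$$
\begin{array}{ccccc}
\E&\subset&\HC&&\\
\cap&&\cap&&\\
\Ef&\subset&\HCfl&\subset&\HCf
\end{array}
$$
The paper \cite{CM} contains two theorems, both about $\HCf$. One extends the local description of locally conformally flat solitons (see \cite{CaoChen,CMMR}). The other extends Bourguignon's theorem \cite{Bou} that $\HC=\E$ on compact four-manifolds with nonzero signature. Our purpose is to prove both, in full, by shorter routes and without using any result of \cite{CM}.

Section~\ref{sec-main} contains the statements and a comparison with earlier work, Section~\ref{sec-def} the standard facts we need, Section~\ref{sec-proofs} the proofs, and Section~\ref{sec-final} some closing comments.

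\section{Main results}\label{sec-main}

We start with the local result, which is \cite[Theorem 2.3]{CM}. Completeness is not assumed.

\begin{theorem}\label{teo-lcf}
Suppose that $(M,g,f)\in\HCf$ and that $g$ is locally conformally flat. Then every point at which $\nabla f\neq0$ has a neighborhood isometric to a warped product $\big(I\times\Sigma,\ dt^2+\varphi(t)^2g_\Sigma\big)$, where $I$ is an interval and $g_\Sigma$ has constant sectional curvature.
\end{theorem}

The proof in \cite{CM} first rewrites the equation by means of the tensor $D$ of Cao and Chen \cite{CaoChen}. It then appeals to the structure theory of Codazzi tensors with two distinct eigenvalues \cite{Besse,Merton,CMM}. We need neither: three components of the defining equation and three of the Codazzi equation give the result. The same computation covers the points at which the two eigenvalues merge. Such points do occur (see the first example in Section~\ref{sec-proofs}), and the structure theory does not apply to them.

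The second result is \cite[Theorem 2.5]{CM}.

\begin{theorem}\label{teo-4d}
On a compact oriented four-manifold $M$ with signature $\tau(M)\neq0$, the following conditions are equivalent:
\begin{itemize}
\item[a)] $(M,g,f)\in\Ef$;
\item[b)] $(M,g,f)\in\HCfl$;
\item[c)] $(M,g,f)\in\HCf$, and $g$, $f$ are real analytic in harmonic coordinates.
\end{itemize}
\end{theorem}

In \cite{CM} the equivalences a)$\Leftrightarrow$c) and a)$\Leftrightarrow$b) are proved separately. Besides the signature formula, they rest on three quoted results: Bourguignon's theorem on the spectra of $W^\pm$ in the presence of a Codazzi tensor \cite{Bou,DS}, the analyticity of solitons, and Kazdan's unique continuation theorem \cite{Kaz}, which shows that a certain zero set has measure zero. We prove instead the single cycle a)$\Rightarrow$b)$\Rightarrow$c)$\Rightarrow$a), which is made possible by the following

\begin{proposition}\label{pro-an}
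In every dimension $n\geq3$, if $(M,g,f)\in\HCfl$, then $g$ and $f$ are real analytic in harmonic coordinates.
\end{proposition}

This includes the analyticity of gradient solitons and makes Kazdan's theorem unnecessary. In place of Bourguignon's theorem we use a weaker statement, Lemma~\ref{lem-refl}, which we prove directly.

\medskip
\noindent{\bf Remarks:}
\begin{enumerate}
\item[1.] Proposition~\ref{pro-an} is due to DeTurck and Goldschmidt \cite{DG} for constant $f$, and it is known for solitons (see \cite{Ivey}). The method is that of DeTurck and Kazdan \cite{DK}. We have not found the general case in the literature.
\item[2.] Lemma~\ref{lem-refl} is not new, and its ingredients are classical. Identity \eqref{eq-comm} goes back to \cite{Bou} (see also \cite{DS}), and the conformal splitting in the case of two double eigenvalues appears in Derdzi\'nski's work (see \cite{Der88}).
\item[3.] The last step in the proof of Theorem~\ref{teo-lcf} is the usual way of recognizing a warped product, as in \cite{Der80,CMM}.
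\end{enumerate}

\section{Conventions and standard formulas}\label{sec-def}

\subsection{Curvature identities}
Components refer to local orthonormal frames, and repeated indices are summed unless we say otherwise. Signs are chosen so that $R_{ik}=R_{ijkj}$. The commutation rules and the contracted Bianchi identity are
\begin{gather}
f_{ijk}-f_{ikj}=f_tR_{tijk}\,,\qquad
T_{ij,kl}-T_{ij,lk}=T_{tj}R_{tikl}+T_{it}R_{tjkl}\,,\label{eq-ricci}\\
R_{tijk,t}=R_{ik,j}-R_{ij,k}\,.\label{eq-bianchi}
\end{gather}
A symmetric tensor $T$ is called \emph{Codazzi} when $T_{ij,k}=T_{ik,j}$. By \eqref{eq-ricci} and \eqref{eq-bianchi},
$$
(\ricc_f)_{ik,j}-(\ricc_f)_{ij,k}=R_{tijk,t}-f_tR_{tijk}=e^{f}\big(e^{-f}R_{tijk}\big)_{,t}\,.
$$
Hence, as observed in \cite{CM},
\begin{equation}\label{eq-cod}
(M,g,f)\in\HCf\quad\Longleftrightarrow\quad R_{tijk,t}=f_tR_{tijk}\quad\Longleftrightarrow\quad\ricc_f\text{ is Codazzi}\,.
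\end{equation}
We write $S$ for the Schouten tensor and $\sigma$ for its trace, normalized by $\ricc=(n-2)S+\sigma g$. If $g$ is locally conformally flat, then its Cotton and Weyl tensors vanish; that is, $S$ is Codazzi and
\begin{equation}\label{eq-lcf}
R_{tijk}=S_{tj}\delta_{ik}-S_{tk}\delta_{ij}+S_{ik}\delta_{tj}-S_{ij}\delta_{tk}\,.
\end{equation}

\subsection{Two classical tools}
The following facts are used only for Theorem~\ref{teo-4d} and Proposition~\ref{pro-an}.

\smallskip
\emph{Hirzebruch's formula} (see \cite{Besse}). On a compact oriented Riemannian four-manifold, the self-dual and anti-self-dual parts $W^\pm$ of the Weyl tensor satisfy
\begin{equation}\label{eq-sign}
48\pi^2\tau(M)=\int_M\big(|W^+|^2-|W^-|^2\big)\,dV\,.
\end{equation}

\emph{Analyticity for elliptic systems} (Morrey \cite{Mor}). Let $u$ be a smooth $\RR^N$-valued solution, on an open subset of $\RR^n$, of $N$ equations $F(u,\partial u,\partial^2u)=0$ with $F$ real analytic. If the principal symbol of the linearization at $u$ is invertible at every point and for every covector $\xi\neq0$, then $u$ is real analytic.

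To apply this we recall that harmonic coordinates exist near every point, and that in such coordinates \cite{DK}
\begin{equation}\label{eq-harm}
R_{ij}=-\tfrac12g^{kl}\partial_k\partial_lg_{ij}+Q_{ij}\,,
\end{equation}
where $Q_{ij}$ is a polynomial in $g$, $g^{-1}$ and $\partial g$.

\section{The class $\HCf$: proofs and examples}\label{sec-proofs}

\subsection*{Proof of Theorem \ref{teo-lcf}}
Let $U$ be a connected neighborhood of the given point $x$ on which $\nabla f\neq0$. Set $\nu:=\nabla f/|\nabla f|$, which we also view as a one-form. We use frames with $e_1=\nu$. The indices $p,q$ range over $2,\dots,n$ and are not summed.

\smallskip
\emph{Step 1: the defining equation.} Since $S$ is Codazzi, \eqref{eq-bianchi} and \eqref{eq-cod} give
\begin{equation}\label{eq-main}
\sigma_j\delta_{ik}-\sigma_k\delta_{ij}=|\nabla f|\,R_{1ijk}\,.
\end{equation}
Insert \eqref{eq-lcf} and choose $(i,j,k)$ to be $(1,p,1)$, then $(q,p,q)$ with $q\neq p$ (here we use $n\geq3$), and then $(p,1,q)$. We obtain, in this order,
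$$
\sigma_p=0\,,\qquad S_{1p}=0\,,\qquad \sigma_1\delta_{pq}=|\nabla f|\big(S_{11}\delta_{pq}+S_{pq}\big)\,.
$$
Thus there are smooth functions $a,b$ on $U$ such that
\begin{equation}\label{eq-S}
S=a\,g+b\,\nu\otimes\nu\,,\qquad \sigma=na+b\,,\qquad d\sigma=(2a+b)\,df\,.
\end{equation}

\emph{Step 2: the Codazzi equation.} Write $\nu_{ik}$ for the components of $\nabla\nu$, and note that $\nu_{1k}=0$ because $|\nu|=1$. Differentiating $S$ gives
$$
S_{pq,k}=a_k\delta_{pq}\,,\qquad S_{p1,k}=b\,\nu_{pk}\,,\qquad S_{11,k}=a_k+b_k\,.
$$
From $S_{qq,p}=S_{qp,q}$ with $q\neq p$ we get $a_p=0$, and so $b_p=\sigma_p-na_p=0$. The equations $S_{p1,q}=S_{pq,1}$ and $S_{1p,1}=S_{11,p}$ now read $b\,\nu_{pq}=a_1\delta_{pq}$ and $b\,\nu_{p1}=0$. Let $h:=\diver(\nu)/(n-1)$. Taking the trace gives $a_1=bh$, and together with \eqref{eq-S} we arrive at
\begin{gather}
b\,\big[\nabla\nu-h\,(g-\nu\otimes\nu)\big]=0\,,\label{eq-umb}\\
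da=bh\,\nu\,,\qquad db=(2a+b)\,df-n\,bh\,\nu\,.\label{eq-ode}
\end{gather}

\emph{Step 3: cancelling $b$.} Along any smooth curve in $U$, \eqref{eq-ode} is a homogeneous linear ordinary differential system for $(a,b)$. If $b$ vanishes on a nonempty open set, the second equation forces $a=0$ there, and by uniqueness $a=b=0$ on all of $U$. In this case $U$ is flat, hence locally isometric to $\RR\times\RR^{n-1}$, and we are done. Otherwise the set $\{b\neq0\}$ is dense in $U$, and \eqref{eq-umb} gives, by continuity,
\begin{equation}\label{eq-umb2}
\nabla\nu=h\,(g-\nu\otimes\nu)\qquad\text{on }U\,.
\end{equation}

\emph{Step 4: the warped product.} By \eqref{eq-umb2}, $d\nu=0$. Since $db\wedge\nu=0$, we have $0=d(da)=b\,dh\wedge\nu$, so $dh\wedge\nu=0$ by density. Write $\nu=dt$ near $x$, with $t(x)=0$. The flow of $\nu$ identifies a neighborhood of $x$ with $I\times\Sigma$, where $\Sigma$ is a connected piece of $\{t=0\}$. There $g=dt^2+g_t$, and $a,h$ depend on $t$ only. Equation \eqref{eq-umb2} says that $\partial_tg_t=2h(t)\,g_t$, whence
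$$
g=dt^2+\varphi(t)^2g_0\,,\qquad\varphi(t)=\exp\int_0^th(s)\,ds\,.
$$
Finally, $R_{pqpq}=2a$ for $p\neq q$, so by the Gauss equation $(\Sigma,g_0)$ has constant sectional curvature $2a(0)+h(0)^2$. \qed

\subsection*{Proof of Proposition \ref{pro-an}}
Set $T:=\ricc_f$ and $\alpha:=df$. The tensor $T$ is Codazzi and has constant trace, so $T_{ij,i}=T_{ii,j}=0$. Using $2R_{ij,i}=R_j$ and \eqref{eq-ricci}, we find
$$
0=2T_{ij,i}-T_{ii,j}=2f_{jii}-f_{iij}=f_{jii}+R_{jt}f_t
$$
and
$$
T_{ij,kk}=T_{ik,jk}=T_{ik,jk}-T_{ik,kj}=T_{tk}R_{tijk}+T_{it}R_{tj}\,.
$$
Therefore the triple $(g,\alpha,T)$ solves
\begin{equation}\label{eq-sys}
\begin{cases}
R_{ij}+\frac12(\alpha_{i,j}+\alpha_{j,i})-T_{ij}=0\\
\alpha_{j,kk}+R_{jt}\alpha_t=0\\
T_{ij,kk}-T_{tk}R_{tijk}-T_{it}R_{tj}=0\,.
\end{cases}
\end{equation}
Write \eqref{eq-sys} in harmonic coordinates, using \eqref{eq-harm} in the first line, and regard $g_{ij}$, $\alpha_j$, $T_{ij}$ ($i\leq j$) as independent unknowns. This is a second order system with as many equations as unknowns, polynomial in the unknowns, their derivatives and $g^{-1}$.

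Second derivatives of $\alpha$ occur only in the second line, as $g^{kl}\partial_k\partial_l\alpha_j$. Second derivatives of $T$ occur only in the third line, as $g^{kl}\partial_k\partial_lT_{ij}$. The principal symbol of the linearization is thus
$$
\begin{pmatrix}
-\frac12|\xi|^2\,\mathrm{Id}&0&0\\
\ast&|\xi|^2\,\mathrm{Id}&0\\
\ast&0&|\xi|^2\,\mathrm{Id}
\end{pmatrix},
$$
which is invertible for $\xi\neq0$. By Morrey's theorem $g$ and $df$ are real analytic, and then so is $f$. \qed

\subsection*{Proof of Theorem \ref{teo-4d}}
We begin with a local lemma.

\begin{lemma}\label{lem-refl}
Let $T$ be a Codazzi tensor on an oriented Riemannian four-manifold $(U,g)$ on which $|W^+|\neq|W^-|$ everywhere. Then $T$ is a multiple of $g$ at each point.
\end{lemma}

\begin{proof}
The reflection in a hyperplane of $T_xU$ reverses the orientation, so it exchanges self-dual and anti-self-dual forms. If it preserved $W$, we would have $|W^+|=|W^-|$ at $x$. By the conformal invariance of $W$, it follows that
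\begin{itemize}
\item[($\ast$)] no reflection of $T_xU$ preserves the curvature tensor of a metric conformal to $g$.
\end{itemize}

\emph{Step 1: $T$ has no simple eigenvalue.} At a point $x$, take an orthonormal basis of eigenvectors $e_i$ of $T$, with eigenvalues $\lambda_i$. Sum the second rule in \eqref{eq-ricci} cyclically over $j,k,l$. The left-hand side vanishes by the Codazzi equation, and the terms containing $T_{it}$ cancel by the first Bianchi identity. What remains is (with no summation from now on)
$$
\lambda_jR_{ijkl}+\lambda_kR_{iklj}+\lambda_lR_{iljk}=0\,.
$$
Exchanging $i$ and $j$ turns this into $\lambda_iR_{ijkl}+\lambda_lR_{iklj}+\lambda_kR_{iljk}=0$. Adding the two equations and using the first Bianchi identity again, we get
\begin{equation}\label{eq-comm}
(\lambda_i+\lambda_j-\lambda_k-\lambda_l)\,R_{ijkl}=0\,.
\end{equation}
Suppose that $\lambda_1$ is simple, and let $p,q,r\in\{2,3,4\}$. By \eqref{eq-comm}, $R_{1pqp}=0$, so $R_{1pqr}=0$ whenever two of $p,q,r$ coincide. If $p,q,r$ are distinct, then $R_{1pqr}$ and $R_{1qrp}$ cannot both be nonzero. Indeed, this would give $\lambda_1+\lambda_p=\lambda_q+\lambda_r$ and $\lambda_1+\lambda_q=\lambda_r+\lambda_p$, hence $\lambda_1=\lambda_r$. So at most one of $R_{1234}$, $R_{1342}$, $R_{1423}$ is nonzero. Their sum is zero, so all three vanish.

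Thus $R_{1pqr}=0$ for all $p,q,r$. This means that the reflection $e_1\mapsto-e_1$ preserves $\riem$, contrary to ($\ast$).

\smallskip
\emph{Step 2: $T$ does not have two double eigenvalues.} Suppose that the open set where $T$ is not a multiple of $g$ is nonempty. By Step~1, on this set $T$ has two double eigenvalues $\lambda>\mu$. They are smooth, and so are their eigenbundles $V$ and $V^\perp$. For sections $X,Y$ of $V$, a section $Z$ of $V^\perp$ and any vector $A$, we have
$$
(\nabla_AT)(X,Y)=A(\lambda)\langle X,Y\rangle\,,\qquad
(\nabla_XT)(Y,Z)=(\lambda-\mu)\langle\nabla_XY,Z\rangle\,.
$$
If $X,Y$ are orthonormal, then $Y(\lambda)=(\nabla_YT)(X,X)=(\nabla_XT)(X,Y)=0$. So $\lambda$ is constant along $V$, and in the same way $\mu$ is constant along $V^\perp$. The equation $(\nabla_XT)(Y,Z)=(\nabla_ZT)(X,Y)$ now gives
$$
\langle\nabla_XY,Z\rangle=Z(u)\langle X,Y\rangle\,,\qquad u:=\log(\lambda-\mu)\,.
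$$
The connection of $\tilde g:=e^{2u}g$ is $\tilde\nabla_XY=\nabla_XY+X(u)Y+Y(u)X-\langle X,Y\rangle\nabla u$. Hence $\tilde\nabla_XY$ lies in $V$, that is, $V$ is totally geodesic for $\tilde g$. By symmetry, so is $V^\perp$. Therefore $\tilde g$ is locally a product of two surfaces. Its curvature tensor is preserved by the reflection along any unit vector of $V$, again contrary to ($\ast$).
\end{proof}

We can now close the cycle of implications. The tensor $\lambda g$ is Codazzi and has constant trace, so a)$\Rightarrow$b) follows from \eqref{eq-cod}. The implication b)$\Rightarrow$c) is Proposition~\ref{pro-an}.

Assume c). By \eqref{eq-sign}, the open set $U=\{|W^+|\neq|W^-|\}$ is nonempty. By \eqref{eq-cod} and Lemma~\ref{lem-refl}, the trace-free part of $\ricc_f$ vanishes on $U$. This tensor is real analytic in harmonic coordinates and $M$ is connected, so it vanishes everywhere. Thus $\ricc_f=\lambda g$ for some function $\lambda$. The Codazzi equation $\lambda_k\delta_{ij}=\lambda_j\delta_{ik}$ shows that $\lambda$ is constant, which is a). \qed

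\subsection*{Two examples}
Neither example is needed for the proofs. The first shows that, in Theorem~\ref{teo-lcf}, the eigenvalues of $S$ can merge at a regular point of $f$. Take $g=dt^2+\varphi(t)^2g_{\RR^{n-1}}$ with $h=\varphi'/\varphi=1+t^2$. This metric is locally conformally flat, and
$$
S=a\,g+b\,dt\otimes dt\,,\qquad a=-\tfrac12h^2\,,\qquad b=-h'=-2t\,.
$$
For $f=f(t)$, equation \eqref{eq-main} reduces to $(na+b)'=(2a+b)f'$. It has a solution near $t=0$, with $f'(0)=2$, while $b$ vanishes exactly at $t=0$.

The second example shows that Proposition~\ref{pro-an} does not extend to $\HCf$, which answers the question raised after \cite[Theorem 2.5]{CM}. Let $\gamma$ be a smooth metric on $\mathbb S^2$ whose Gauss curvature $K$ is positive and nonconstant, but constant on some open set. Let $M$ be the product of $(\mathbb S^2,\gamma)$ with a flat $(n-2)$-torus, and let $f=\log K$, as suggested by the remark on surfaces in the introduction of \cite{CM}. Then $e^{-f}\riem=\frac12\gamma\owedge\gamma$ is parallel, where $\owedge$ is the Kulkarni--Nomizu product, so $(M,g,f)\in\HCf$. However, the scalar curvature $2K$ is constant on an open set without being constant, so $g$ is not real analytic in any atlas.

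\section{Final remarks and an open problem}\label{sec-final}

\begin{itemize}
\item[1.] Compactness and the signature enter the proof of Theorem~\ref{teo-4d} only to produce a point where $|W^+|\neq|W^-|$. The three conditions are therefore equivalent on any connected oriented Riemannian four-manifold containing such a point.
\item[2.] For $n=4$, the second example has signature zero. It therefore leaves open whether analyticity can be omitted from condition c) of Theorem~\ref{teo-4d}.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Besse} A.~L. Besse, \emph{Einstein manifolds}, Springer, Berlin, 1987.

\bibitem{Bou} J.-P. Bourguignon, \emph{Les vari\'et\'es de dimension $4$ \`a signature non nulle dont la courbure est harmonique sont d'Einstein}, Invent. Math. 63 (1981), 263--286.

\bibitem{CaoChen} H.-D. Cao and Q. Chen, \emph{On locally conformally flat gradient steady Ricci solitons}, Trans. Amer. Math. Soc. 364 (2012), 2377--2391.

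\bibitem{CMM} G. Catino, C. Mantegazza and L. Mazzieri, \emph{A note on Codazzi tensors}, arXiv:1205.3460.

\bibitem{CMMR} G. Catino, C. Mantegazza, L. Mazzieri and M. Rimoldi, \emph{Locally conformally flat quasi-Einstein manifolds}, arXiv:1010.1418.

\bibitem{CM} G. Catino and P. Mastrolia, \emph{A potential generalization of some canonical Riemannian metrics}, arXiv:1705.10599.

\bibitem{Der80} A. Derdzi\'nski, \emph{Classification of certain compact Riemannian manifolds with harmonic curvature and non-parallel Ricci tensor}, Math. Z. 172 (1980), 273--280.

\bibitem{Der88} A. Derdzi\'nski, \emph{Riemannian metrics with harmonic curvature on $2$-sphere bundles over compact surfaces}, Bull. Soc. Math. France 116 (1988), 133--156.

\bibitem{DS} A. Derdzi\'nski and C.-L. Shen, \emph{Codazzi tensor fields, curvature and Pontryagin forms}, Proc. London Math. Soc. (3) 47 (1983), 15--26.

\bibitem{DG} D. DeTurck and H. Goldschmidt, \emph{Regularity theorems in Riemannian geometry. II. Harmonic curvature and the Weyl tensor}, Forum Math. 1 (1989), 377--394.

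\bibitem{DK} D. DeTurck and J.~L. Kazdan, \emph{Some regularity theorems in Riemannian geometry}, Ann. Sci. \'Ecole Norm. Sup. (4) 14 (1981), 249--260.

\bibitem{Ivey} T. Ivey, \emph{Local existence of Ricci solitons}, Manuscripta Math. 91 (1996), 151--162.

\bibitem{Kaz} J.~L. Kazdan, \emph{Unique continuation in geometry}, Comm. Pure Appl. Math. 41 (1988), 667--681.

\bibitem{Merton} G. Merton, \emph{Codazzi tensors with two eigenvalue functions}, Proc. Amer. Math. Soc. 141 (2013), 3265--3273.

\bibitem{Mor} C.~B. Morrey, Jr., \emph{On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations. I. Analyticity in the interior}, Amer. J. Math. 80 (1958), 198--218.

\end{thebibliography}

\end{document}
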